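# Orbital Stability of Smooth Solitary Waves for the Novikov Equation Beyond Wave Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth solitary wave of the Novikov equation is orbitally stable under all small perturbations in $H^s(\mathbb R)$, $s>3/2$, with no condition on the sign of the momentum. Solutions are continued conservatively through wave breaking, and remain close to a translate of the wave for all time in the uniformly local $W^{1,4}$ norm. We also show that every $H^s$ perturbation of a nonzero constant, of any size, generates a global solution that is bounded uniformly in time. The known Lyapunov functionals give no control in this setting. In their place we use a Phragmén–Lindelöf estimate for the Green's function of the Lax pair and a bound on the number of its complex eigenvalues.

## 1. Introduction

This paper concerns the Novikov equation [17]
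$$u_t-u_{xxt}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}\tag{1.1}$$
on a constant background $k\ne0$. It is an integrable cubic relative of the Camassa–Holm equation [11], and for each $c>4k^2$ it has a smooth solitary wave $\phi(x-ct)$ with end state $k$ [8, 16].

Ehrman, Johnson and Lafortune [8] proved that these waves are orbitally stable in $H^3$ under two hypotheses, which they checked numerically. Deng and Lafortune [6] have since verified both analytically. Inverse scattering and long-time asymptotics on a nonzero background are developed in [1, 19]. These works all require the momentum $m=u-u_{xx}$ to keep one sign.

The local well-posedness theory, however, is set in $H^s$ with $s>3/2$ [10], and for $s<5/2$ every neighborhood of $\phi$ contains smooth data whose momentum changes sign. Without the sign condition, solutions of (1.1) can break [12, 15]. On a zero background they can then be continued as conservative weak solutions in $H^1\cap W^{1,4}$ [3].

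For the Camassa–Holm equation, the stability theorem of Constantin and Strauss [4] needs no sign condition, because its Lyapunov functional is continuous on the energy space. The functionals of [8] instead involve $m^{\pm2/3}$. For $k=1$, the simplest of them is
$$\int_{\mathbb R}\big((u-1)^2+u_x^2+2m+1-3m^{2/3}\big)\,dx,$$
and its density is unbounded below when $m$ may be negative. The quartic energy has density $(u^2-1)^2+2(u^2-1)u_x^2-\frac13u_x^4$, which is also indefinite. These quantities therefore do not even bound the amplitude of a solution that starts near the constant state.

We remove the sign condition. Set
$$\|v\|_{\rm ul}:=\sup_{x\in\mathbb R}\|v\|_{W^{1,4}(x,x+1)},$$
which dominates the $L^\infty$ norm. For every $s>3/2$ we prove the following about conservative solutions.

* Every $u_0\in k+H^s$ generates a global solution with $\sup_t\|u(t)\|_{\rm ul}<\infty$ (Theorem 5.1).
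* The quantity $\sup_t\inf_{x_0}\|u(t)-\phi(\cdot-x_0)\|_{\rm ul}$ tends to zero with $\|u_0-\phi\|_{H^s}$ (Theorem 5.3).

The proof uses a diagonal entry $H(\lambda)$ of the Green's function of the Lax pair. Whatever the sign of $m$, this function has positive real part in the right half-plane. We bound it in the left half-plane, uniformly in space and time, using a Blaschke product over certain eigenvalues, which we count at $t=0$. As the data approach $\phi$, every limit of $H$ becomes rational in a uniformizing variable, and this forces the profile equation.

Several ingredients are borrowed. The Lagrangian variables are a version of those in [2, 3], and the Lax pair is a gauge transform of that of Hone and Wang [11]. Our use of determinants in negative Sobolev spaces follows Killip, Vişan and Zhang [14]. Killip and Vişan [13] deduced stability of KdV multisolitons from convergence of a determinant, and our use of reflectionless limits is in the spirit of Remling [18]. The last two works rely on self-adjointness, which is unavailable here.

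Section 2 introduces conservative solutions and their Lax pair. Section 3 proves the estimate for $H$, and Section 4 counts the eigenvalues. The two theorems are proved in Section 5.

## 2. Solitary Waves and Conservative Solutions

In this section we fix the class of solutions and find a Lax pair that survives breaking. The symmetry $u\mapsto ku(k^2t,x)$ lets us take $k=1$. For $c>4$, the profile $\phi$ is then the even solution of
$$\phi-\phi''=\Big(\frac{c-1}{c-\phi^2}\Big)^{3/2}\tag{2.1}$$
that is homoclinic to the saddle $(1,0)$. It satisfies $1<\phi<\sqrt c$; see [8].

### 2.1. Conservative Solutions

Write $w=u_x$. Equation (1.1) is equivalent to $u_t+u^2u_x+Q=0$, where
$$Q=(1-\partial_x^2)^{-1}\big(\partial_x(u^3+\tfrac32uw^2)+\tfrac12w^3\big).$$
Label the characteristics by $y$, and put $x_y=A^4$ and $w=B/A$. This gives
$$x_t=u^2,\qquad u_t=-Q,\qquad A_t=\tfrac12uB,\qquad B_t=SA,\tag{2.2}$$
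where $S=u^3-R$ and
$$R\pm Q=\int_{\pm(y'-y)>0}e^{\mp(x(y')-x(y))}\big(u^3A^4+\tfrac32uA^2B^2\pm\tfrac12AB^3\big)\,dy'.$$
The initial data are $(x,u,A,B)=(y,u_0,1,u_0')$.

The vector field is Lipschitz on bounded sets of $(x-y,u,A,B)\in(W^{1,\infty})^2\times(L^\infty)^2$. Hence (2.2) has a unique maximal solution, which depends continuously on $u_0\in1+H^s$. The functions $f_1=x_y-A^4$ and $f_2=u_y-A^3B$ satisfy $\partial_tf_1=2uf_2$ and $\partial_tf_2=-Rf_1$, so they vanish. Thus
$$x_y=A^4,\qquad u_y=A^3B,\qquad S_y=3u^2A^3B-A^4Q+\tfrac12AB^3.\tag{2.3}$$

Consequently $u$ is a function of $(t,x)$, lies in $W^{1,4}_{\rm loc}$ with $w=B/A$ almost everywhere, and solves (1.1) weakly. We call it the *conservative solution*. It agrees with the $H^s$ solution as long as the latter exists. If $\|u\|_{\rm ul}$ stays bounded, then so do $Q$ and $S$, and (2.2)–(2.3) show that the solution is global.

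We denote by $\nu$ the image of the measure $B^4\mathbf 1_{\{A=0\}}dy$ under $y\mapsto x$.

### 2.2. The Lax Pair

Let $E_{ij}$ be the $3\times3$ matrix units, and set
$$N=E_{21}+E_{32},\quad J=E_{13}-E_{22}+E_{31},\quad \langle\Psi,\Psi'\rangle=\Psi^TJ\Psi',\quad b=(A^2,AB,\tfrac12B^2)^T.$$

**Lemma 2.1.** *For every solution of (2.2), the equations $\Psi_y=U\Psi$ and $\Psi_t=V\Psi$ are compatible, where*
$$U=\lambda\,bb^TJ+A^4\big(uN+\lambda^{-1}E_{31}\big),\qquad V=uN^T+SN+\lambda^{-1}\big(u^2E_{31}-E_{22}\big).\tag{2.4}$$

*Proof.* Compare powers of $\lambda$ in $U_t-V_y=[V,U]$. At order $\lambda$, use $b_t=(uN^T+SN)b$ and the fact that $N$ and $N^T$ are skew for $\langle\cdot,\cdot\rangle$. At order $\lambda^0$, by (2.3), both sides equal $-A^3BN^T-(u^2A^3B+\frac12AB^3)N$. At orders $\lambda^{-1}$ and $\lambda^{-2}$ both sides vanish. ∎

We have $U(-\lambda)=-JU(\lambda)^TJ$, and likewise for $V$. Also $\operatorname{tr}U=0$ and $\operatorname{tr}V=-1/\lambda$. Hence the pairing of a solution at $\lambda$ with a solution at $-\lambda$ is constant. If $\Psi,\Psi'$ are solutions at $\lambda$, then $e^{t/\lambda}J(\Psi\times\Psi')$ is a solution at $-\lambda$. Moreover, for $\Psi=(\psi_1,\psi_2,\psi_3)^T$,
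$$\partial_y\langle\Psi,\overline\Psi\rangle=2\operatorname{Re}\lambda\,|\langle b,\Psi\rangle|^2+2\operatorname{Re}(1/\lambda)\,A^4|\psi_1|^2.\tag{2.5}$$

At $t=0$, the vector $\Xi=(\chi_1,\chi_2,\chi_3)^T=e^{-wN}\Psi$ solves the usual spectral problem
$$\Xi_x=\big(\lambda E_{13}+(1+q)N+\lambda^{-1}E_{31}\big)\Xi,\qquad q:=u_0-u_0''-1.\tag{2.6}$$
This change of gauge preserves $\langle\cdot,\cdot\rangle$.

## 3. Spectral Properties of the Lax Pair

The goal of this section is a bound for the Green's function that is uniform in $(t,y)$. Until Section 3.3, $q$ is bounded with compact support.

### 3.1. Jost Solutions and Weyl Functions

Let $\lambda_b=-2/(3\sqrt3)$. We call $(-\infty,\lambda_b]$ the *cut* and denote its complement by $\Omega$. For $\lambda\in\Omega$, let $z(\lambda)$ be the root of $z^3-z=\lambda$ with largest real part, so that $\operatorname{Re}z>1/\sqrt3$. Values on the cut are limits from above. A tilde denotes evaluation at $-\lambda$.

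Let $\Xi^-$ solve (2.6) at $\lambda$, and let $\Xi^+$ solve it at $-\lambda$, with
$$\Xi^\pm=e^{\mp zx}(1,\mp1/z,z/\lambda)^T\quad\text{for }\pm x\gg1.\tag{3.1}$$
Let $\Psi^\pm(t,y,\lambda)$ be the corresponding solutions of the Lax pair. Since $V$ is bounded in $y$, they are $O(e^{-|y|\operatorname{Re}z})$ as $y\to\pm\infty$. Write $\Psi^\pm=\psi_1^\pm(1,\alpha_\pm,r_\pm)^T$ and define
$$\Delta=\langle\Psi^-,\Psi^+\rangle,\qquad H=\frac{\psi_1^-\psi_1^+}{\Delta}=\frac1{r_-+r_+-\alpha_-\alpha_+}.\tag{3.2}$$
The function $\Delta$ is independent of $(t,y)$. For $q=0$ these functions are
$$\Delta_0=\frac{3z^2-1}{\lambda z},\qquad H_0=\frac{z^2(z^2-1)}{3z^2-1}.$$

Conjugating (2.6) by $\operatorname{diag}(1,z,z^2)$ shows that $\Psi^\pm=O(e^{C|z|})$ as $\lambda\to\infty$, for fixed $(t,y)$. In particular, $\lambda^2z^2\Delta$ is an entire function of $z$ of exponential type.

We call $q$ *admissible* if $\Delta(\lambda_b)\ne0$. Admissible potentials are dense in $H^{s-2}$. Indeed, $\Delta(\lambda_b)$ for the potential $\tau q$ is entire in $\tau$, with derivative $2\sqrt3\int q$ at $\tau=0$.

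Decay gives $\langle\Psi^\pm,\tilde\Psi^\pm\rangle=0$, that is, $r_\pm+\tilde r_\pm=\alpha_\pm\tilde\alpha_\pm$. Put
$$X=\tilde\alpha_--\alpha_+,\qquad Y=\alpha_--\tilde\alpha_+,\qquad g_+=XH,\qquad g_-=YH.$$
It follows that
$$\frac1H+\frac1{\tilde H}=XY,\qquad H^2+\tilde HH=\tilde Hg_+g_-.\tag{3.3}$$

**Lemma 3.1.** *If $\operatorname{Re}\lambda>0$, then $\psi_1^\pm\ne0$, $2\operatorname{Re}r_\pm>|\alpha_\pm|^2$, $\Delta\ne0$ and $\operatorname{Re}H>0$. The functions $\alpha_\pm$ and $H$ are analytic at $0$, with*
$$H=\tfrac12\lambda-\tfrac12u^2\lambda^2+O(\lambda^3).\tag{3.4}$$
*Furthermore,*
$$|H|\le\frac{|\lambda|^2}{2\operatorname{Re}\lambda}\quad(\operatorname{Re}\lambda>0),\qquad\int_{\mathbb R}\frac{|g_\pm(i\omega)|^2}{\omega^2}\,d\omega\le\pi.\tag{3.5}$$

*Proof.* Integrating (2.5) gives $\langle\Psi^\pm,\overline{\Psi^\pm}\rangle\ge0$. Equality would force $\Psi_y=A^4uN\Psi$ on a half-line, and this triangular system has no nonzero decaying solution. Thus $\psi_1^\pm\neq0$ and $2\operatorname{Re}r_\pm>|\alpha_\pm|^2$. By (3.2), $\operatorname{Re}(1/H)>0$.

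In the variables $(\psi_1,\psi_2,\lambda\psi_3)$, the $y$-equation is polynomial in $\lambda$ with bounded coefficients. At $\lambda=0$ it has the solutions $e^{\pm x}(1,\pm u,\pm1)$ and $(0,1,0)$. Exponential dichotomies persist under uniformly small perturbations and depend analytically on parameters [5]. So $\alpha_\pm$ and $\lambda r_\pm$ are analytic at $0$, with values $\mp u$ and $1$. Then $1/H=2/\lambda+O(1)$ and $XY=4u^2+O(\lambda)$, and (3.3) gives (3.4).

Herglotz's theorem now gives $H(\lambda)=\int(\lambda^{-1}-i\tau)^{-1}d\varsigma(\tau)$ for a positive measure $\varsigma$ of mass $\frac12$. This yields the first bound in (3.5), and also $\int\omega^{-2}\operatorname{Re}H(i\omega)\,d\omega\le\pi/2$. On the imaginary axis $\tilde H=\overline H$ and $Y=\overline X$, so (3.3) reads $|g_\pm|^2=2\operatorname{Re}H$. ∎

For $\lambda>0$, set $e_\pm=\lambda(r_\pm-\frac12\alpha_\pm^2)>0$ and $\kappa_\pm=e_\pm+\frac\lambda2(w-\alpha_\pm)^2$. Where $A=0$, only $\psi_3$ varies with $y$, so $\alpha_\pm$ and $H$ are functions of $x$. Direct calculation from (2.4) gives
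$$\frac\lambda H=e_-+e_++\frac\lambda2(\alpha_--\alpha_+)^2,\qquad\partial_x\log H=\kappa_--\kappa_+,\tag{3.6}$$
$$\partial_x\alpha_\pm=u\mp(w-\alpha_\pm)\kappa_\pm,\qquad\mp\partial_xe_\pm=1-e_\pm^2+\frac{\lambda^2}4\big((w-\alpha_\pm)^4+\nu\big).\tag{3.7}$$

### 3.2. Estimates in the Left Half-Plane

Let $\operatorname{Re}\lambda<0$. The plane $W=(\tilde\Psi^-)^\perp$ is a graph over the first two coordinates. It contains $\Psi^-$ and $\Gamma:=J(\Psi^+\times\tilde\Psi^-)$. With $\gamma=\Gamma_2/\Gamma_1$, we compute
$$\binom{\Gamma_1}{\Gamma_2}=\tilde\psi_1^-\begin{pmatrix}\tilde\alpha_-&-1\\ \tilde r_-+\tilde r_+&-\tilde\alpha_+\end{pmatrix}\binom{\psi_1^+}{\psi_2^+},\qquad\gamma=\tilde\alpha_++\frac1{\tilde HX},\qquad g_+=\frac1{\alpha_--\gamma}=\frac{\psi_1^-\Gamma_1}{\tilde\psi_1^-\Delta}.\tag{3.8}$$
The displayed matrix has determinant $1/\tilde H$, so $\Gamma\ne0$. Also, $\Delta=0$ exactly when $\Gamma$ is parallel to $\Psi^-$.

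**Lemma 3.2.** *For $\lambda<\lambda_b$ we have $\psi_1^\pm\ne0$, $\Delta\ne0$, $\operatorname{Im}\alpha_-<0<\operatorname{Im}\alpha_+$ and $\operatorname{Im}\gamma>0$. Moreover,*
$$\Theta:=\frac{|\alpha_--\gamma|^2}{4|\operatorname{Im}\alpha_-|\operatorname{Im}\gamma}=\frac{|\Delta/\Delta_0|^2}{\tilde\Delta/\tilde\Delta_0}\ge1.\tag{3.9}$$
*Each of $g_+$, $g_-$ and $g_0:=g_-+\tilde Hg_+-(2H+\tilde H)$ has positive imaginary part and satisfies $\sin^2(\arg g)\ge1/\Theta$.*

*Proof.* On the cut, $\overline{\Psi^\pm}$ are also solutions, and $2\operatorname{Re}z=\tilde z$. By (3.1), $J(\Psi^\pm\times\overline{\Psi^\pm})$ is a constant multiple of $e^{\pm t/\lambda}\tilde\Psi^\pm$. The first component gives
$$\operatorname{Im}\big(\overline{\psi_1^\pm}\psi_2^\pm\big)=\mp\operatorname{Im}(1/z)\,e^{\pm t/\lambda}\,\tilde\psi_1^\pm .$$
Since $\tilde\psi_1^\pm>0$ and $\tilde H>0$, this and (3.8) prove the first assertions. They also give
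$$\Theta=\frac{\tilde H}{4|H|^2\operatorname{Im}X\operatorname{Im}Y}=\frac{|\Delta|^2}{4\tilde\Delta\,(\operatorname{Im}1/z)^2}.$$
For $q=0$ we have $\gamma=\overline{\alpha_-}$ and $\Theta=1$, so (3.9) follows.

The assertion about $g_+$ is immediate from $g_+=(\alpha_--\gamma)^{-1}$. For real $p$, the map $\zeta\mapsto-1/(\zeta-p)$ preserves both half-planes and the quotient defining $\Theta$. So the assertion also holds for $(\alpha_--p)(\gamma-p)g_+$. The choices $p=\tilde\alpha_+$ and $p=\tilde\alpha_++1$ give $g_-/\tilde H$ and $g_0/\tilde H$. ∎

Let $\lambda_j\in(\lambda_b,0)$ be a simple zero of $\Delta$. By (3.8) and its analogue for $g_-$,
$$\operatorname*{Res}_{\lambda_j}g_\pm=c_\pm\,e^{\pm t/\lambda_j}\,(\psi_1^\mp)^2/\tilde\psi_1^\mp,$$
where $c_\pm\ne0$ are real constants. They have the same sign. To see this, take $t=0$ and a point far to the left where $\psi_1^-\psi_1^+\ne0$. There $H$ has a pole, so $XY=1/\tilde H>0$.

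We call $\lambda_j$ *regular* if $c_\pm<0$. Every other zero of $\Delta$ in $\Omega$, real or not, is called *irregular*. Let $\mathcal B$ be the Blaschke product of the left half-plane that vanishes at the irregular zeros there, with twice their multiplicities. It does not depend on $(t,y)$.

We will use two standard facts.

**(F1)** A measurable function $\vartheta:\mathbb R\to[0,\pi]$ is the boundary argument, from above, of
$$h(\lambda)=\exp\frac1\pi\int\Big(\frac1{\tau-\lambda}-\frac\tau{1+\tau^2}\Big)\vartheta(\tau)\,d\tau,$$
and $|h|^{\pm1}\le C(1+|\lambda|^2)/|\operatorname{Im}\lambda|$.

**(F2)** An analytic function $f$ with $|f|\le|\operatorname{Re}\lambda|^{-p}|\operatorname{Im}\lambda|^{-p}$ is bounded on compact subsets of its domain, by constants independent of $f$. This follows from the mean value inequality for $\log|f|$.

**Proposition 3.3.** *There is an absolute constant $C$ such that, for admissible $q$, all $(t,y)$ and $\operatorname{Re}\lambda<0$,*
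$$|\mathcal Bg_\pm|\le\frac{C(1+|\lambda|)^4}{|\operatorname{Re}\lambda|^{1/2}|\operatorname{Im}\lambda|},\qquad|\mathcal BH|\le\frac{C(1+|\lambda|)^5}{|\operatorname{Re}\lambda||\operatorname{Im}\lambda|}.\tag{3.10}$$

*Proof.* Let $g=g_\pm$. By Lemma 3.2 we may take $\arg g\in[0,\pi]$ on the negative axis. Define $h$ by (F1), with $\vartheta=\arg g$ there and $\vartheta=0$ on the positive axis.

The function $\vartheta$ is piecewise Hölder continuous, and $g/h$ is positive on the negative axis off a discrete set. By reflection, $g/h$ is meromorphic in the whole left half-plane, and its real poles have even order. The real zeros of $h$ have order at most one. So $g/h$ has no pole where $g$ is bounded, which includes $\lambda_b$ by admissibility.

At a regular zero where $g$ has a pole, $\vartheta$ jumps from $0$ to $\pi$, so $h$ has a pole as well. At an irregular zero of multiplicity $n$, the pole of $g/h$ has order at most $n+1\le2n$. Therefore
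$$G=\frac{\mathcal Bg}{(1-\lambda)^2h}$$
is analytic in the left half-plane. It is meromorphic near the imaginary axis, and $\int|G(i\omega)|^2d\omega\le C$ by (3.5) and (F1).

We next check its growth at a fixed $(t,y)$. Since $\operatorname{Re}\tilde r_\pm>0$, we have $|\tilde\alpha_\pm|^2\le2|\tilde r_\pm|=O((1+|\lambda|^2)/|\operatorname{Re}\lambda|)$. Also $\log^+|\Psi^\pm|=O(|\lambda|^{1/3})$. By Jensen's formula in the $z$-plane, the mean of $\log^-|\Delta|$ over $r<|\lambda|<2r$ is $O(r^{1/3})$. Hence the means of $\log^+|G|$ over a sequence of semicircles of radii $r\to\infty$ are $O(r^{1/3})=o(r)$.

The Poisson–Jensen formula on these half-discs shows that $\log|G|$ is at most the Poisson integral of its values on the imaginary axis. By Jensen's inequality, $|G|^2\le C/|\operatorname{Re}\lambda|$ with $C$ absolute. Together with (F1), this is the first bound. The second follows from (3.5), because (3.3) implies $|H|\le|\tilde H|+|\tilde Hg_+g_-|^{1/2}$. ∎

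### 3.3. Spectral Data of the Solitary Wave

The potential $q_*=\phi-\phi''-1$ decays exponentially. Its Jost solutions, defined by imposing (3.1) asymptotically, are limits of those of its truncations, so the identities above apply to it. Set
$$\Pi(z)=c+(c-1)(z^2-1)\big(1+(c-1)z^2\big).$$
For $c>4$ the zeros of $\Pi$ are $\pm a_1,\pm a_2$, where $0<a_2<1/\sqrt3<a_1<1$ and $a_1^2+a_1a_2+a_2^2=1$. Thus $\lambda_0:=a_1^3-a_1=a_2^3-a_2$ lies in $(\lambda_b,0)$.

**Lemma 3.4.** *For $q=q_*$, the only zero of $\Delta$ in $\Omega\cup(-\infty,\lambda_b)$ is $\lambda_0$, and it is simple. Also $\Theta\equiv1$, and with $u=\phi$,*
$$H=\frac{H_0}{c-1}\Big(c-u^2+\frac{c(u^2-1)}{\Pi(z)}\Big).\tag{3.11}$$

*Proof.* Take $A=1$ and $B=\phi'$ in (2.4). For a traveling wave, compatibility says that $\mathcal M=V+(c-u^2)U$ satisfies $\mathcal M_x=[U,\mathcal M]$. So its eigenvalues are those at infinity, namely $\mu_j=1/z_j+(c-1)z_j$, where $z_1=z,z_2,z_3$ are the roots of the cubic. The vectors $\Psi^-$ and $J\Psi^+$ are right and left eigenvectors for $\mu_1$.

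One computes $(\mu_1-\mu_2)(\mu_1-\mu_3)=\Pi/H_0$. Hence $\mu_1$ is simple for $\lambda\ne\lambda_0$, and then $\Delta\ne0$. On the cut, $\overline{\Psi^-}$ is an eigenvector for $\overline{\mu_1}\ne\mu_1$, so it is orthogonal to $\Psi^+$. Thus $\gamma=\overline{\alpha_-}$ and $\Theta=1$.

Finally, $H$ is the $(1,3)$ entry of the spectral projection for $\mu_1$. The corresponding entry of $\operatorname{adj}(\mu_1-\mathcal M)$ is $c+(c-u^2)\lambda\mu_1$, and $\lambda\mu_1=(\Pi-c)/(c-1)$. This gives (3.11). The pole of $H$ at $\lambda_0$ is simple, and $\psi_1^-\psi_1^+\ne0$ there for some $x$. Hence $\lambda_0$ is a simple zero of $\Delta$. ∎

## 4. Counting the Irregular Eigenvalues

To apply Proposition 3.3 we must control $\mathcal B$. In this section $t=0$ and we use the gauge (2.6), which shifts $\alpha_\pm$ and $\gamma$ by $-w$ and leaves $\Delta$, $H$ and $g_\pm$ unchanged.

We may assume $s\le2$. Write $\|q\|$ for the $H^{s-2}$ norm, and set $[q]_j=\|q\mathbf 1_{[j,j+1]}\|$. Since $-\frac12<s-2\le0$,
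$$\|q\|^2\simeq\sum_j[q]_j^2,\qquad\sup_{j\le x\le j+1}\Big|\int_j^xq\Big|\le C[q]_j.$$

For $M\ge1$, the change of variables $(x,\lambda,\Xi)\mapsto(Mx,M^{-3}\lambda,\operatorname{diag}(1,M,M^2)\Xi)$ turns (2.6) into
$$\Xi_x=(U_\infty+qN)\Xi,\qquad U_\infty=\lambda E_{13}+N+\beta\lambda^{-1}E_{31},\qquad\beta=M^{-2}.\tag{4.1}$$
It multiplies $\|q\|^2$ by at most $M^{5-2s}\le M^2$. The cubic becomes $z^3-\beta z=\lambda$, and the cut ends at $\beta^{3/2}\lambda_b$. We keep the same notation for the rescaled objects. Constants will be uniform for $\beta\in(0,1]$ and $\lambda$ in a fixed compact subset of $\mathbb C\setminus\{0\}$.

### 4.1. The Perturbation Determinant

Define
$$d=\frac\Delta{\Delta_0}\exp\Big(-\theta\int q\Big),\qquad\theta=\frac{2\lambda}{3z^2-\beta}.\tag{4.2}$$
The function $d$ is invariant under the rescaling. On the cut $2\operatorname{Re}\theta=\tilde\theta$, so $\Theta=|d|^2/\tilde d$.

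Let $\rho$ be the gap between $\operatorname{Re}z$ and the real parts of the other roots. It is bounded below away from the cut. Near the cut, $\rho=\operatorname{Re}\sqrt{4\beta-3\tilde z^2}\ge|\operatorname{Im}\lambda|/C$.

**Lemma 4.1.** *We have $d=\det_2(1-\mathcal K)$, where $\mathcal K$ is linear in $q$ and*
$$\|\mathcal K\|_{\rm HS}\le C\rho^{-3}\|q\|,\qquad\|\mathcal K\|\le C\rho^{-3}\sup_j[q]_j.$$
*In particular, $\log|d|\le C\rho^{-6}\|q\|^2$, and $d$ depends continuously on $q\in H^{s-2}$, locally uniformly in $\Omega$. For $\beta=1$ this also holds near $\lambda=0$, and $d(0)=1$.*

*Proof.* Let $\Lambda=(1-\partial_x^2)^{1/4}$ and $\mathcal K=\Lambda(\partial_x+\operatorname{Re}z-\rho/2-U_\infty)^{-1}Nq\Lambda^{-1}$. The identity is of Jost–Pais type; compare [9]. To check it, replace $q$ by $\tau q$ and let $P_\tau=\Xi^-(\Xi^+)^TJ/\Delta$. The Green's function has the one-sided diagonal value $-P_\tau$, and $\operatorname{tr}(P_0N)=\theta$. So both sides are entire in $\tau$, equal $1$ at $\tau=0$, and have logarithmic derivative $\int q\operatorname{tr}((P_\tau-P_0)N)\,dx$.

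The Fourier multiplier $\Lambda(\partial_x+\operatorname{Re}z-\rho/2-U_\infty)^{-1}\Lambda$ has norm at most $C\rho^{-3}$, while
$$\|\Lambda^{-1}q\Lambda^{-1}\|_{\rm HS}^2\le C\int\frac{\log(2+|\xi|)}{1+|\xi|}|\hat q(\xi)|^2d\xi\le C\|q\|^2.$$
The operator bound follows by applying the product estimate $H^{1/2}\cdot H^{1/2}\subset H^{2-s}$ on each unit interval. Near $\lambda=0$, first conjugate by $\operatorname{diag}(1,1,\lambda)$. At $\lambda=0$ we have $\chi_1^\pm=e^{\mp x}$, so $\lambda\Delta=\lambda\Delta_0=2$. ∎

### 4.2. Zeros Near the Cut

**Lemma 4.2.** *Let $\lambda_1$ lie on the cut. There are $\varepsilon,r>0$ such that every zero of $\Delta$ in $\Omega\cap\{|\lambda-\lambda_1|<r\}$ is regular, provided that either*

*(a) $\sup_j[q]_j\le\varepsilon$, or*

*(b) $\beta=1$ and $\|q-q_*\|\le\varepsilon$.*

*In case (a), $\varepsilon$ and $r$ are uniform for $\beta\in(0,1]$ and $\lambda_1$ in a compact subset of $(-\infty,0)$.*

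*Proof.* Restrict (4.1) to the plane $W$, with coordinates $(\chi_1,\chi_2)$. Let $T(\lambda)$ be the resulting $2\times2$ transfer matrix across an interval. For real $\lambda$ it is real with positive determinant. Call the interval *monotone* if the quadratic form
$$\mathcal Q(v)=\det(Tv,\partial_\lambda Tv)/\det T$$
is negative definite at $\lambda_1$. This form is additive over adjacent intervals when $v$ is transported by $T/\sqrt{\det T}$.

Suppose the line is partitioned into intervals on which $\mathcal Q$ is uniformly negative definite and $T$ is uniformly bounded near $\lambda_1$. For complex $v$ and $v'=T(\lambda)v$, Taylor expansion at $\operatorname{Re}\lambda$ gives
$$\frac{\operatorname{Im}(\overline{v_1'}v_2')}{\det T(\operatorname{Re}\lambda)}=\operatorname{Im}(\overline{v_1}v_2)+\operatorname{Im}\lambda\,\big(\mathcal Q(\operatorname{Re}v)+\mathcal Q(\operatorname{Im}v)\big)+O\big(|\operatorname{Im}\lambda|^2|v|^2\big).$$
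So, for $\lambda$ in a small upper half-disc about $\lambda_1$, each $T$ maps slopes $v_2/v_1$ in the closed lower half-plane, including $\infty$, into the open lower half-plane.

As $x\to+\infty$, $\gamma$ tends to its background value $1/(\tilde z-z)$, which has positive imaginary part. Hence $\operatorname{Im}\gamma>0$ at every partition point. At a partition point to the left of the support, $\alpha_-=1/z$, so $\operatorname{Im}(\alpha_--\gamma)<0$ there. Thus $\Delta\ne0$ and $\operatorname{Im}g_+>0$ in the half-disc. The real poles of $g_+$ are then simple with negative residue. Since $\chi_1^-\ne0$ at this point, (3.8) shows that all zeros of $\Delta$ in the disc are regular.

It remains to find the partition. For $q=0$, the restricted system is $\chi_1'=\tilde z\chi_1+(\beta-\tilde z^2)\chi_2$, $\chi_2'=\chi_1$. With $\zeta=e^{-\tilde zx/2}\chi_2$, the form on $[0,\ell]$ is
$$\mathcal Q=\frac1{3\tilde z^2-\beta}\int_0^\ell\big(\zeta\zeta'-\tfrac32\tilde z\zeta^2\big)dx,\qquad\zeta''=\big(\beta-\tfrac34\tilde z^2\big)\zeta.$$
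On the cut the last coefficient is nonpositive, so $\sup_{[0,\ell]}\zeta^2\le C\ell^{-1}\int_0^\ell\zeta^2$. Intervals of a fixed large length $\ell$ are therefore monotone.

The gauge $\exp(N\int_j^xq)$ shows that the transfer matrices of (4.1) depend continuously on $q$ in the norm $\sup_j[q]_j$. By persistence of dichotomies, so does the line spanned by $\tilde\Xi^-$, uniformly in $x$, near $q=0$ and near $q=q_*$. Hence so does $T$. This proves (a).

For $q=q_*$, all intervals of length $\ell$ far from the origin are uniformly monotone. The restricted system converges exponentially to the constant one above, so no nonzero solution transported by $T/\sqrt{\det T}$ tends to zero at infinity. By additivity, the form on $[-n\ell,n\ell]$, evaluated on any fixed nonzero solution, eventually decreases to $-\infty$. By compactness of the set of directions, this interval is monotone for some $n$. Together with the intervals of length $\ell$ outside it, it gives a partition that works for all $q$ near $q_*$. ∎

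### 4.3. The Counting Estimate

We need two more facts from complex analysis.

**(F3)** If $v$ is subharmonic in a planar domain and $v\le|\operatorname{Im}\lambda|^{-p}$, then $v$ is bounded above on compact subsets, by constants independent of $v$. This is a case of the Levinson–Sjöberg theorem [7].

**(F4)** Let $f$ be analytic in an upper half-disc, with $\operatorname{Re}f\le L|\operatorname{Im}\lambda|^{-p}$ and with $|f|\le L$ at a fixed interior point. Then $|f|\le CL|\operatorname{Im}\lambda|^{-p'}$ on each smaller half-disc, for some $p'$ independent of $f$. This follows by applying the Borel–Carathéodory inequality along a chain of discs at dyadic heights.

**Proposition 4.3.** *Let $q$ be admissible with $\|q\|\le K$. There are $\eta,C>0$, depending only on $K$ and $s$, such that $\Delta$ has no zeros in $|\lambda|\le\eta$ and at most $Cr^{3/4}$ irregular zeros in $|\lambda|\le r$, counted with multiplicity.*

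*Proof.* By Lemma 4.1 and Cauchy's estimate, $|d|\ge\frac12$ on a disc $|\lambda|\le\eta<1$. Fix $M\in\{1,2,4,\dots\}$ and put $L=M^{9/4}$. It suffices to show that there are at most $CL$ irregular zeros with $\eta\le M^{-3}|\lambda|\le8$.

*Step 1: a lower bound at one point.* Lemma 4.1 and rescaling give $\log|d|\le C(1+|\lambda|)^{2/3}$ in the sector $|\arg\lambda|<2\pi/3$. So $C'\operatorname{Re}(1+\lambda)^{2/3}-\log|d|$ is nonnegative and superharmonic there, and it is bounded at $\lambda=\eta$. Seen from $\eta$, the disc $|M^{-3}\lambda-e^{i\pi/4}|\le\frac1{10}$ has harmonic measure at least $1/(CL)$, as one sees by using the map $\lambda\mapsto\lambda^{3/4}$. Hence this disc contains a point $\lambda_*$ with $\log|d(\lambda_*)|\ge-CL$.

*Step 2: a comparison potential.* Now pass to (4.1), so that $\|q\|^2\le CL$, and work in a fixed neighborhood of $\mathcal A=\{\eta/2\le|\lambda|\le16\}$. Choose $\varepsilon$ so small that $\sup_j[q]_j\le\varepsilon$ implies both Lemma 4.2(a) and $\|\mathcal K\|\le\frac12$ at distance at least $r/4$ from the cut, where $r$ is the radius in that lemma.

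Call $j$ *bad* if $[q]_j>\varepsilon$. Then
$$\sum_{j\ \rm bad}\big(1+[q]_j^2\big)\le CL.\tag{4.3}$$
Form $q^\circ$ by multiplying $q$ on the bad intervals by a small $\tau>0$, so that $\sup_j[q^\circ]_j\le\varepsilon$. By analyticity in $\tau$, we may take $q^\circ$ admissible. All zeros of $\Delta^\circ$ near $\mathcal A$ are regular, and $|\log d^\circ|\le CL$ away from the cut. Lemma 4.1, (F4) and the bound $|\int(q-q^\circ)|\le CL$ now give
$$\log|\Delta/\Delta^\circ|\le CL|\operatorname{Im}\lambda|^{-p}\ \text{ on }\mathcal A,\qquad\log|\Delta/\Delta^\circ|(\lambda_*)\ge-CL.\tag{4.4}$$

*Step 3: comparison of phases.* Define a phase $\vartheta$ for $\Delta$ on the negative axis. On the cut it is a continuous branch of $\arg\Delta$. To the right of the cut, let $\Phi$ be the continuous angle from $(\Gamma_1,\Gamma_2)$ to $(\chi_1^-,\chi_2^-)$. By (3.8), $\Delta$ is a positive multiple of $\sin\Phi$. Put $\vartheta=\pi\lfloor\Phi/\pi\rfloor+\text{const}$, with the constant chosen for continuity at the branch point. This does not depend on $x$. As $\lambda$ increases, $\vartheta$ jumps by $\pm\pi$ at each zero of odd order, and a simple zero is regular exactly when the jump is $-\pi$.

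We claim that
$$\operatorname{osc}_I(\vartheta-\vartheta^\circ)\le CL,\qquad I=[-16,-\eta/2].\tag{4.5}$$
By continuity, it suffices to treat the two sides of the branch point separately.

Let $\omega^\pm(x,\lambda)$ be the continuous polar angle of the nonzero vector $\operatorname{Re}(\chi_1^\pm,\chi_2^\pm)$. For every potential and every $x$, the function $\vartheta-(\omega^--\omega^+)$ has oscillation in $\lambda$ bounded by an absolute constant:

* On the cut, $\Delta=\chi_1^-\chi_1^+X/g_+$, and $X$ and $g_+$ each stay in a half-plane. The signs of $\operatorname{Im}\alpha_\pm$ show that $\omega^\pm\pm\arg\chi_1^\pm$ has oscillation at most $2\pi$.
* To the right of the cut, the matrix in (3.8) has positive determinant, and its second column stays in a half-plane. So it changes polar angles by an amount of bounded oscillation.

If the potential is changed only on $[j,j+1]$, then $\omega^-(j,\cdot)$ and $\omega^+(j+1,\cdot)$ are unchanged. Changing one bad interval at a time and using (4.3), we see that (4.5) follows from
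$$|\omega^-(j+1,\lambda)-\omega^-(j,\lambda)|\le Cn^2,\qquad n=1+[q]_j.\tag{4.6}$$

To prove (4.6), set
$$Z=\operatorname{diag}(1,n^{-1},n^{-2})\,e^{-N\int_j^xq}\operatorname{Re}\Xi^-.$$
Then $|Z_x|\le Cn^2|Z|$ on $[j,j+1]$, and the angle of $(Z_1,Z_2)$ differs from $\omega^-$ by less than $\pi$. The form $\langle\cdot,\cdot\rangle$ has signature $(1,2)$ and is positive on $\tilde\Xi^-$, so it is negative on the real plane $W$. Thus $2Z_1Z_3<Z_2^2$.

This inequality has two consequences. First, $|Z|\le C|(Z_1-Z_3,Z_2)|$, so the angle of $(Z_1-Z_3,Z_2)$ has derivative $O(n^2)$. Second, $(Z_1-Z_3,Z_2)$ and $(Z_1,Z_2)$ never point in opposite directions, so their angles differ by less than $\pi$. This proves (4.6).

*Step 4: Jensen's formula.* Choose $c_0$ with $|\vartheta-\vartheta^\circ-c_0|\le CL$ on $I$. On the upper half of $\mathcal A$, set
$$F=\frac\Delta{\Delta^\circ}\exp\Big(-ic_0-\frac1\pi\int_I\frac{\vartheta(\tau)-\vartheta^\circ(\tau)-c_0}{\tau-\lambda}\,d\tau\Big).$$
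This function is real on $I$. The exponential cancels the regular zeros of $\Delta$ and all zeros of $\Delta^\circ$. At an irregular real zero of $\Delta$, it leaves a zero of at least half the multiplicity. Hence $F$ extends analytically across the interior of $I$ by reflection, and the number of irregular zeros is at most twice the number of zeros of $F$.

By (4.4) and (4.5), $\log|F|\le CL|\operatorname{Im}\lambda|^{-p}$ and $\log|F(\lambda_*)|\ge-CL$. By (F3), $\log|F|\le CL$ on compact subsets of $\{\eta/2<|\lambda|<16,\ 0<\arg\lambda<2\pi\}$. Jensen's formula on this simply connected domain bounds the number of zeros with $\eta\le|\lambda|\le8$ and $\operatorname{Re}\lambda\le0$ by $CL$. Since $\Delta\ne0$ for $\operatorname{Re}\lambda>0$, the proof is complete. ∎

In particular, the irregular zeros $\lambda_j$ satisfy
$$\sum_{|\lambda_j|\ge r}|\lambda_j|^{-1}\le Cr^{-1/4}.\tag{4.7}$$

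## 5. Orbital Stability Analysis

We now combine the last two sections. We first bound arbitrary solutions, and then identify the limits of solutions whose data approach $\phi$.

### 5.1. Uniform Bounds

**Theorem 5.1.** *Let $k\ne0$, $s>3/2$ and $u_0\in k+H^s(\mathbb R)$. The conservative solution of (1.1) exists for all $t\in\mathbb R$, and*
$$\sup_{t\in\mathbb R}\|u(t)\|_{\rm ul}\le C,$$
*where $C$ depends only on $k$, $s$ and an upper bound for $\|u_0-k\|_{H^s}$.*

*Proof.* Let $k=1$ and $s\le2$, and suppose first that $q$ is admissible. By Proposition 4.3 and (4.7), $H$ is analytic in $|\lambda|<\eta$, and $|\mathcal B|\ge1/C$ on the left half of $|\lambda|\le\eta/2$. So (3.5), (3.10) and (F2) give $|H|\le C$ on $|\lambda|\le\eta/4$, uniformly in $(t,x)$.

By (3.4) and Cauchy's estimates, $|u|\le C$, and $H(\lambda)\ge\lambda/4$ for some fixed $\lambda>0$. Harnack's inequality then bounds $H$ below at every $\lambda>0$, and (3.6) gives $0<e_\pm\le C_\lambda$.

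Integrating the second equation in (3.7) bounds $w-\alpha_\pm$ in $L^4$ of each unit interval. The first equation then bounds $\partial_x\alpha_\pm$ in $L^{4/3}$. Since $u$ is bounded, so is the mean of $w$ over the interval. Hence
$$\|\alpha_\pm(\cdot,\lambda)\|_{W^{1,4/3}(x,x+1)}+r_\pm(\lambda)\le C_\lambda\qquad(\lambda>0),\tag{5.1}$$
and $\|u(t)\|_{\rm ul}\le C$. The solution is therefore global.

For general $u_0$, approximate by admissible data. The corresponding solutions of (2.2) are uniformly bounded on bounded time intervals, so they converge to a global solution. The bound passes to the limit. ∎

### 5.2. Reflectionless Limits

**Proposition 5.2.** *Let $q_n\to q_*$ in $H^{s-2}$ be admissible, with conservative solutions $u_n$, and let $t_n,x_n\in\mathbb R$. Suppose that $u_n(t_n,\cdot)\ge\frac12$ and $u_n(t_n,\cdot)^2\le c-\delta_0$ for some $\delta_0>0$. Then a subsequence of $u_n(t_n,x_n+\cdot)$ converges in $W^{1,4}_{\rm loc}$ to a solution of (2.1).*

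*Proof.* We evaluate everything at $(t_n,x_n+x)$ and pass to subsequences freely. By Theorem 5.1, $u_n\to u$ locally uniformly. Lemma 3.1 and (5.1) give
$$|\alpha_\pm^n|^2\le2|r^n_\pm|\le C(1+|\lambda|^2)/\operatorname{Re}\lambda\qquad(\operatorname{Re}\lambda>0).\tag{5.2}$$
By (5.1) and Vitali's theorem, $\alpha_\pm^n\to\alpha_\pm$ for every $x$ and $\operatorname{Re}\lambda>0$. For each $\lambda>0$ the convergence is locally uniform in $x$.

*Step 1: the spectral data.* Let $d_*$ be the determinant of $q_*$. By Lemma 4.1, $d_n\to d_*$ locally uniformly in $\Omega$. By Lemma 3.4 and Hurwitz's theorem, exactly one zero of $\Delta_n$ tends to $\lambda_0$, and the others leave every compact subset of $\Omega$. By Lemma 4.2(b), those among them that are irregular tend to infinity. So (4.7) yields
$$|\mathcal B_n(\lambda)|\ge\Big|\frac{\lambda-\lambda_0}{\lambda+\lambda_0}\Big|^2-o(1)\tag{5.3}$$
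uniformly on bounded subsets of the left half-plane.

Fix a small upper half-disc centered on $(-\infty,\lambda_b)$. By Lemma 4.2(b), $f_n=\log(d_n/d_*)$ is analytic there for large $n$, and it tends to zero locally uniformly. By (F4), $|f_n|\le C|\operatorname{Im}\lambda|^{-p}$ after shrinking the half-disc. Repeated primitives of $f_n$ thus tend to zero uniformly, so its boundary values tend to zero as distributions. Since $\Theta=1$ for $q_*$,
$$0\le\log\Theta_n=2\operatorname{Re}f_n-\log(\tilde d_n/\tilde d_*).$$
Hence $\log\Theta_n\to0$ in $L^1_{\rm loc}(-\infty,\lambda_b)$.

*Step 2: continuation across the cut.* Fix $x$ and put $K_\pm=\alpha_\pm H$. In the left half-plane,
$$K_-=g_-+\tilde\alpha_+H,\qquad K_+=\tilde\alpha_-H-g_+.\tag{5.4}$$
The poles of $H_n$ and $K_\pm^n$ in $\Omega$ are zeros of $\Delta_n$. By (3.5), (3.10), (5.2), (5.3) and (F2), a subsequence converges locally uniformly on $\Omega\setminus\{\lambda_0\}$. The limits $H$ and $K_\pm$ have at most a simple pole at $\lambda_0$. Away from $\lambda_0$ they are bounded by $C(1+|\lambda|)^p|\operatorname{Re}\lambda\operatorname{Im}\lambda|^{-2}$ for some $p$.

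Let $g^n$ be one of $g_+^n,g_-^n,g_0^n$, on the half-disc of Step 1. Define $h_n$ by (F1), with argument $\arg g^n$ on the diameter and $\pi/2$ elsewhere. By Lemma 3.2 and Step 1, $h_n\to i$ in the upper half-plane. The quotient $g^n/h_n$ is real on the diameter, so it extends to the full disc, where it is locally bounded uniformly in $n$ by (F2). Thus the limit $g$ continues analytically across the diameter and is purely imaginary on it.

By the definition of $g_0$ and (5.4), on the cut we have
$$H(\lambda+i0)+H(\lambda-i0)=-H(-\lambda),\qquad K_\pm(\lambda+i0)+K_\pm(\lambda-i0)=-K_\mp(-\lambda).\tag{5.5}$$
After division by $\sqrt{\lambda-\lambda_b}$, each of $g_\pm$ and $2H+\tilde H$ is analytic in a punctured disc about $\lambda_b$. By (3.10) and (F2) on dyadic annuli, the quotient is $O(|\lambda-\lambda_b|^{-3/2})$, so it has at most a simple pole. Therefore $H$ and $K_\pm$ are $O(|\lambda-\lambda_b|^{-1/2})$.

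*Step 3: rationality.* The $z$-plane consists of $z(\Omega)$, $-z(\Omega)$ and the region between them. With $\lambda=z^3-z$, define $\hat K(z)$ on these three regions by
$$K_-(\lambda),\qquad K_+(-\lambda),\qquad-K_-(\lambda)-K_+(-\lambda),$$
respectively. Define $\hat H$ in the same way, with $H$ in place of both $K_\pm$. By (5.5), both functions are meromorphic on $\mathbb C$, with at most simple poles at $\pm1/\sqrt3$, $\pm a_1$ and $\pm a_2$. The bounds of Step 2 and the mean value inequality on unit discs give polynomial growth. So both are rational.

The function $\hat H$ is even and vanishes at $0$ and $\pm1$. By (3.5) it is $O(z^3)$, hence $O(z^2)$. Thus $\hat H=H_0P(z^2)/\Pi(z)$ with $\deg P\le2$. By construction, its residues with respect to $\lambda$ at $a_1$ and $a_2$ are opposite. Since $\Pi'(a_1)/a_1=-\Pi'(a_2)/a_2$, this means $P(a_1^2)=P(a_2^2)$. Hence $\hat H/H_0=p_0+p_1/\Pi$ for constants $p_0,p_1$.

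By (3.4), this ratio equals $1$ at $z=1$ and $u^2$ at $z=0$. As $\Pi(1)=c$ and $\Pi(0)=1$, we conclude that $H$ is given by (3.11), with $u=u(x)$. The limit is independent of the subsequence, and the same argument applies along any convergent sequence of points $x$. So $H_n\to H$ locally uniformly in $x$.

*Step 4: the profile equation.* Let $z\to+\infty$, and put $h=(c-u^2)/(c-1)$, which is bounded below. By (3.11), $\lambda/H=3z/h+O(z^{-1})$. On a bounded interval $I$, (3.6) and (3.7) therefore give
$$\limsup_{n\to\infty}\Big(\int_I(w_n-\alpha_-^n)^4dx+\nu_n(I)\Big)\le Cz^{-4}.\tag{5.6}$$
Since $z$ is arbitrary and $\alpha_-^n$ converges uniformly on $I$, we obtain $\nu_n(I)\to0$ and $w_n\to w=u'$ strongly in $L^4(I)$. The functions $e_\pm^n$ have locally bounded variation, uniformly in $n$. So (3.6) and (3.7) pass to the limit, with $\nu=0$ and $e_\pm\ge0$.

We have $\alpha_\pm=\hat K(\mp z)/\hat H(z)$, which is $O(z)$ by (5.2). The function $\hat K$ has a fixed denominator and bounded degree, so its coefficients are determined linearly by finitely many of its values and are continuous in $x$. By (5.6), the expansion of $\alpha_-$ at infinity has no term in $z$ and has constant term $w$. Hence, locally uniformly in $x$,
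$$\alpha_\pm=w\mp\frac az+O(z^{-2}),$$
with $w$ and $a$ continuous.

By (3.6), $\kappa_-+\kappa_+=\lambda/H+\lambda(w-\alpha_-)(w-\alpha_+)$. By (3.6) and (3.11), $\kappa_--\kappa_+=O(1)$. Therefore
$$\kappa_-=\Big(\frac3{2h}-\frac{a^2}2\Big)z+O(1),\qquad e_-=\Big(\frac3{2h}-a^2\Big)z+O(1).$$
Divide the second equation in (3.7) by $z^2$ and pass to the limit in distributions. This gives $(\frac3{2h}-a^2)^2=\frac14a^4$. Since $e_-\ge0$, it follows that $a^2=1/h$. The first equation in (3.7) now yields
$$u-u''=a/h=\pm h^{-3/2}.$$
The sign is constant because $a$ is continuous. It is positive because $u$ is bounded and $u\ge\frac12$. This is (2.1). ∎

### 5.3. Orbital Stability Result

**Theorem 5.3 (Main Result).** *Let $k\ne0$, $c>4k^2$ and $s>3/2$, and let $\phi$ be the smooth solitary wave of (1.1) with speed $c$ and end state $k$. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\|u_0-\phi\|_{H^s}<\delta$, then the conservative solution with data $u_0$ is global and*
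$$\sup_{t\in\mathbb R}\,\inf_{x_0\in\mathbb R}\|u(t)-\phi(\cdot-x_0)\|_{\rm ul}\le\varepsilon.$$

*Proof.* Let $k=1$ and $s\le2$, and write $D(v)=\inf_{x_0}\|v-\phi(\cdot-x_0)\|_{\rm ul}$. Since $(1,0)$ is a saddle of (2.1), there is $\varepsilon_0>0$ with the following properties, where distances are measured in $L^\infty(\mathbb R)$:

* a solution of (2.1) within $2\varepsilon_0$ of $\phi$ is a translate of $\phi$;
* a solution of (2.1) within $2\varepsilon_0$ of $1$ equals $1$;
* a function within $2\varepsilon_0$ of a translate of $\phi$ satisfies the bounds in Proposition 5.2, for a fixed $\delta_0$.

Let $q_n\to q_*$ be admissible. We claim that
$$\|u_n(t_n)-\phi(\cdot-x_n)\|_{L^\infty}\le2\varepsilon_0\ \text{ for all }n\quad\Longrightarrow\quad D(u_n(t_n))\to0.\tag{5.7}$$
By Proposition 5.2, every subsequence has a further subsequence along which $u_n(t_n,x_n+\cdot)\to\phi(\cdot-x_*)$ in $W^{1,4}_{\rm loc}$, for some $x_*$. If $|x_n'-x_n|\to\infty$, the same proposition gives $u_n(t_n,x_n'+\cdot)\to1$ in $W^{1,4}_{\rm loc}$. Together these give convergence in $\|\cdot\|_{\rm ul}$, which proves (5.7).

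The $L^\infty$ distance from $u_n(t)$ to the translates of $\phi$ is continuous in $t$, and at $t=0$ it tends to zero. If it reached $\varepsilon_0$ at some time $t_n$ for infinitely many $n$, this would contradict (5.7). So for large $n$ it stays below $\varepsilon_0$, and (5.7) gives $\sup_tD(u_n(t))\to0$. This proves the theorem for admissible data.

For general $u_0$, take admissible approximations. For fixed $t$, their solutions converge uniformly to $u(t)$, by continuous dependence for (2.2) and Theorem 5.1. If $\varepsilon$ is small, the corresponding shifts $x_0$ therefore remain bounded. The estimate passes to the limit by weak lower semicontinuity. ∎

**Remark 5.4.** The theorem applies in particular to classical solutions up to their breaking time. The initial distance is measured in a stronger norm than the later one, since $H^s$ regularity is lost at breaking. We do not obtain a rate for $\delta(\varepsilon)$, a bound in a norm integrated over the whole line, or asymptotic stability.
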